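\documentclass[12pt]{amsart}
\usepackage[scale=.84]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zmin}{Z^{\mathrm{min}}}
\title[CSBPs with general competition: the boundary at infinity]{Continuous-state branching processes with general competition: classification of the boundary at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify the boundary $\infty$ of a continuous-state branching process with an arbitrary branching mechanism and an arbitrary superlinear, locally Lipschitz competition drift $-g$. Necessary and sufficient conditions are given for explosion and for the existence of an extension that leaves $\infty$ continuously. Truncating the large jumps always produces a Feller process in the limit. When this process leaves $\infty$, it is the only such extension that spends no time there. A complete classification was previously known for quadratic $g$. Our conditions reduce to two explicit integrals for every branching mechanism when $g$ is at least quadratic and $g(z)/z$ is monotone, and for weaker competitions under a bounded variation assumption. This decides critical cases left open by the criteria of Foucart and Rebotier. We also characterize the monotone competitions for which some branching mechanism makes $\infty$ a natural boundary. Among powers, these are exactly the subquadratic ones. The proofs use positive Volterra equations in place of Laplace duality.
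\end{abstract}
\maketitle

\section{Introduction}
A continuous-state branching process (CSBP), see Lamperti \cite{Lamperti}, describes a large population whose members reproduce independently. Its law is encoded by a L\'evy--Khintchine function $\Psi$. If the reproduction has heavy tails, the process may reach $\infty$ in finite time, and it then stays there. Lambert \cite{Lambert} modelled competition for resources by adding the drift $-\frac c2Z_t^2\,\dd t$. Drifts $-g(Z_t)\,\dd t$ with a general function $g$ have since been considered by many authors, for instance in \cite{BP,LYZ,PP}. Large jumps push the population towards $\infty$ and the drift pulls it back. Our aim is to determine the outcome for all $\Psi$ and all superlinear $g$.

For $g(z)=cz^2/2$ the problem was solved by Foucart \cite{F19}. An explicit integral test decides whether $\infty$ is accessible. If it is not, it is an entrance. If it is, the process obtained by truncating the jumps and passing to the limit is reflected at $\infty$ when $2\lambda/c<1$ and absorbed otherwise, where $\lambda=-\Psi(0)$. The proofs, like the finer study in \cite{F21}, rely on a Laplace dual that is a diffusion. This is special to the quadratic drift.

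For other drifts the known answers are partial. Ma and Zhou \cite{MZ} characterize explosion when the L\'evy measure is stable and $g$ is a power. Rebotier \cite{Reb} gives sufficient conditions for non-explosion and for coming down from infinity. The work closest to ours is that of Foucart and Rebotier \cite{FR}, who extend the duality to drifts $g$ of L\'evy--Khintchine form. They construct a Feller extension and introduce parameters $\underline\theta\le\overline\theta$ and $\underline\varrho\le\overline\varrho$, defined as lower and upper limits. The boundary is non-absorbing if $\overline\theta<1$ and absorbing if $\underline\theta>1$. It is accessible if $\overline\varrho<1$ and inaccessible if $\underline\varrho>1$. For regularly varying mechanisms they also show that a regular boundary is not sticky. These criteria do not apply when $1$ lies between the lower and the upper parameter, nor when $g$ is non-convex or superquadratic. We are thus led to ask: \textit{which pairs $(\Psi,g)$ allow the process to reach $\infty$, and which allow it to come back?}

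Theorems \ref{thm:access} and \ref{thm:ext} answer both questions by necessary and sufficient conditions, with no monotonicity, moment or regular variation assumption. The conditions involve two functions given by a convergent series. The main analytic work is to estimate this series up to multiplicative constants, which is the precision that critical cases require. In two large classes of models, Theorem \ref{thm:explicit} reduces the classification to the integrals
\[
\int^\infty\frac{z}{g(z)}\exp\Big(-\int^z\frac{p(y)}{y}\dd y\Big)\dd z
\quad\text{and}\quad
\int^\infty\frac1{z^2}\exp\Big(\int^z\frac{p(y)}{y}\dd y\Big)\dd z,
\]
where the exponent $p$ is read off from $g$ and the tail of the L\'evy measure. The classification of \cite{F19} is a special case. Two features of the quadratic model turn out not to be general. An inaccessible boundary need not be an entrance, even for $g(z)=z^{3/2}$ (Theorem \ref{thm:natural}), and a reflecting boundary need not be regular for itself (Proposition \ref{prop:itself}).

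Several of our tools come from earlier work. The truncation scheme is that of \cite{F19,FR}, and Feller extensions at an entrance boundary are studied in \cite{FLZ}. When $-\Psi$ is the exponent of a subordinator, Lamperti's time change turns our process into a storage process. The recurrence of such processes was studied through Volterra series by Harrison and Resnick \cite{HR} and by Brockwell, Resnick and Tweedie \cite{BRT}; see Yamazato \cite{Yz} for stable input and power release. The occupation formula of Lemma \ref{lem:green} has the usual form of a scale function identity, as in Czarna et al.\ \cite{CPRY}. Abstract scale functions are used by Noba and Yamato \cite{NY} and Yamato \cite{Ya} to describe entrance boundaries. Finally, $p$ is a local analogue of the Cram\'er exponent that governs extensions of self-similar processes \cite{Fitz,Riv}, and our bounded variation assumption on it is in the spirit of Levinson's theorem on linear differential equations.

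Section \ref{sec:prelim} sets up the model, and Section \ref{sec:results} contains the results and examples. Explosion is treated in Section \ref{sec:min} and extensions in Section \ref{sec:ext}. The explicit tests are derived in Section \ref{sec:explicit}, and natural boundaries are the subject of Section \ref{sec:natural}. Some calculations are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notation.} We write $f_1\asymp f_2$ if $f_1/f_2$ is bounded above and below by positive constants. The constants $c,C$ in proofs may change from line to line. We set $e_\theta(z)=e^{-\theta z}$, with $e_\theta(\infty)=0$. The space $[0,\infty]$ carries its compact topology, and $\mathcal D([0,\infty])$ is the associated Skorokhod space.

\medskip
Let $\lambda,\sigma\ge0$, $\gamma\in\mathbb R$, and let $\pi$ be a measure on $(0,\infty)$ with $\int(1\wedge u^2)\pi(\dd u)<\infty$. The branching mechanism is
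\[
\Psi(\theta)=-\lambda+\frac{\sigma^2}2\theta^2+\gamma\theta+\int_0^\infty\big(e^{-\theta u}-1+\theta u\one_{\{u\le1\}}\big)\pi(\dd u).
\]
The standing assumption on the competition is that
\[
g:[0,\infty)\to\mathbb R\text{ is locally Lipschitz},\qquad g(0)=0,\qquad r(z):=\frac{g(z)}z\underset{z\to\infty}{\longrightarrow}\infty .
\]
Let $B$ be a Brownian motion and $N$ an independent Poisson measure with intensity $\dd s\,\dd v\,(\pi+\lambda\delta_\infty)(\dd u)$. Consider the equation
\begin{equation}\label{sde}
\begin{split}
Z_t=z&+\sigma\int_0^t\sqrt{Z_s}\,\dd B_s-\int_0^t\big(\gamma Z_s+g(Z_s)\big)\dd s\\
&+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_{(0,1]}u\,\tilde N(\dd s,\dd v,\dd u)+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_{(1,\infty]}u\,N(\dd s,\dd v,\dd u).
\end{split}
\end{equation}
For finite $x$, put $\tau_x=\inf\{t:Z_t\ge x\}$ and $\zeta_x=\inf\{t:Z_t\le x\}$. Let $\zeta_\infty=\lim_{n\to\infty}\tau_n$. We use two known facts, which follow by localization from \cite[Theorems 2.2 and 2.5]{DL}; see also \cite{PP} and \cite[Section 2]{Reb}.
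\begin{itemize}
\item[-] Equation \eqref{sde} has a pathwise unique nonnegative strong solution up to $\zeta_\infty$, absorbed at $0$. Setting it equal to $\infty$ from $\zeta_\infty$ on gives a strong Markov process $\zmin$, the \textit{minimal process}. The same holds when $u$ is replaced by $u\wedge k$, $k\ge2$, in the last integral. That solution is denoted by $Z^{(k)}$.
\item[-] (Comparison) For a given noise, $\zmin$ is nondecreasing in $z$, and $Z^{(k)}$ is nondecreasing in $z$ and in $k$.
\end{itemize}
The generator $\mathscr L$ of \eqref{sde} satisfies
\begin{equation}\label{gen}
\mathscr Le_\theta(z)=z\big(\Psi(\theta)+\theta r(z)\big)e_\theta(z).
\end{equation}
Since $\mathscr Le_1$ is bounded below, $e_1(\zmin_t)+Ct$ is a submartingale for some $C$. Hence $\zmin$ is c\`adl\`ag in $[0,\infty]$. Since $g(z)\ge-Cz$, Gronwall's lemma gives
\begin{equation}\label{moment}
\EE_z\big[Z^{(k)}_{t\wedge\tau_n}\big]\le ze^{C_kt},
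\end{equation}
so $Z^{(k)}$ does not explode.

The boundary $\infty$ is \textit{accessible} if $\PP_z(\zeta_\infty<\infty)>0$ for some finite $z$. A \textit{continuous extension} is a Feller process on $[0,\infty]$, without negative jumps, which has the law of $\zmin$ when stopped at $\zeta_\infty$. In particular it cannot jump from $\infty$ to a finite state. For such a process, an accessible boundary is an \textit{exit} if it is absorbing and is \textit{regular} otherwise. An inaccessible boundary is \textit{natural} if it is absorbing and is an \textit{entrance} otherwise. A regular boundary is \textit{reflecting} if the time spent there has zero Lebesgue measure.

We now define the functions that appear in the tests. Set
\[
\kappa(u)=\lambda+\pi\big((u\vee1,\infty)\big),\qquad \Phi(\theta)=\frac{\sigma^2}2\theta+\int_0^1(1-e^{-\theta u})\pi\big((u,1]\big)\dd u .
\]
By Fubini's theorem,
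\begin{equation}\label{split}
\frac{\Psi(\theta)}\theta=\gamma+\Phi(\theta)-\int_0^\infty e^{-\theta u}\kappa(u)\dd u .
\end{equation}
Let $H$ be a subordinator with Laplace exponent $\Phi$, possibly identically zero. Its mean $m=\EE[H_1]$ is finite. Put $\rho=r+\gamma$ and fix any $a\ge1$ such that
\begin{equation}\label{choicea}
r\ge1\quad\text{and}\quad\rho\ge1+2\kappa(0)+2m\qquad\text{on }[a,\infty).
\end{equation}
Define positive kernels on $[a,\infty)$ by
\[
Gf(x)=\EE\int_0^\infty e^{-\int_0^t\rho(x+H_s)\dd s}f(x+H_t)\dd t,\qquad Kf(x)=\int_0^\infty\kappa(u)f(x+u)\dd u,
\]
and $U=\sum_{n\ge0}(GK)^nG$. Lemma \ref{lem:volterra} shows that the series converges geometrically. Let $W(x,y)=U(x,[a,y])$, which vanishes for $x>y$, and set, for $y>a$,
\[
V(y)=\int_a^\infty W(x,y)\dd x,\qquad M(y)=\int_a^{a+1}W(x,y)\dd x,\qquad S(y)=\frac{V(y)}{M(y)} .
\]
The letters $V$ and $M$ also denote the corresponding measures. By the same lemma, they are characterized by
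\[
\int e^{-\theta y}\big(\Psi(\theta)+\theta r(y)\big)V(\dd y)=e^{-\theta a},\qquad\theta\ge1,
\]
and by the same identity for $M$ with right-hand side $e^{-\theta a}-e^{-\theta(a+1)}$.

\section{Main results}\label{sec:results}
\begin{theorem}[Accessibility of $\infty$]\label{thm:access}
If $V(\infty)<\infty$, then $\infty$ is accessible if and only if $\lambda>0$. If $V(\infty)=\infty$, then $S(y)$ tends to its supremum $S(\infty)\in[1,\infty]$ as $y\to\infty$, and $\infty$ is accessible if and only if
\[
\mathcal I:=\int_a^\infty\big(S(\infty)-S(y)\big)\frac{M(y)}{y^2}\dd y<\infty .
\]
\end{theorem}
When $r$ is eventually nondecreasing, $V(\infty)<\infty$ just means $\int^\infty z\,\dd z/g(z)<\infty$; see Lemma \ref{lem:small}.

\begin{theorem}[Extension at infinity]\label{thm:ext}
Each $Z^{(k)}$ extends to a Feller process on $[0,\infty]$. For every starting point, these processes converge weakly in $\mathcal D([0,\infty])$ to a continuous extension $Z$ of $\zmin$. Set
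\[
\mathcal J:=\int_a^\infty S(y)\frac{M(y)}{y^2}\dd y=\int\frac{V(\dd y)}y .
\]
\begin{itemize}
\item[i)] If $\mathcal J<\infty$, then $\PP_z(Z_t=\infty)=0$ for all $t>0$ and $z\in[0,\infty]$, and $\EE_\infty[\zeta_a]=\mathcal J$. Moreover $Z$ is the only continuous extension that spends zero time at $\infty$.
\item[ii)] If $\mathcal J=\infty$, then $\infty$ is absorbing for every continuous extension.
\end{itemize}
\end{theorem}
The two theorems give Table \ref{table}. They also show that the outcome of the tests does not depend on the choice of $a$.
\begin{table}[htpb]
\begin{tabular}{c|c|c}
&$\mathcal J<\infty$&$\mathcal J=\infty$\\\hline
$\infty$ inaccessible&entrance&natural\\\hline
$\infty$ accessible&regular reflecting&exit
\end{tabular}
\vspace{3mm}
\caption{The boundary $\infty$ of $Z$.}\label{table}
\end{table}

We turn to explicit tests. Assume that $r$ is nondecreasing on $[a,\infty)$, and consider two conditions, each of which provides a bounded function $p$.
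\begin{itemize}
\item[\textbf{(A)}] $\liminf_{z\to\infty}g(z)/z^2>0$, and $\Psi$ is arbitrary. In this case $p(z):=z^2\kappa(z)/g(z)$.
\item[\textbf{(B)}] There are $c_0,\varepsilon>0$ with $r(y)\ge c_0(y/x)^\varepsilon r(x)$ for $y\ge x\ge a$, and there is a right-continuous function $p:[a,\infty)\to(0,\infty)$ of finite total variation such that
\begin{equation}\label{exponent}
\int_0^z\Big(1-\frac uz\Big)^{p(z)-1}\kappa(u)\dd u=\big(1+\eta(z)\big)r(z),\qquad\text{where }\int_a^\infty\frac{|\eta(z)|}z\dd z<\infty .
\end{equation}
\end{itemize}
The growth condition in \textbf{(B)} holds if $g$ is regularly varying with index larger than $1$. If $\kappa$ does not vanish, equation \eqref{exponent} with $\eta=0$ has a unique root $p(z)$, and it is enough that this root be bounded and eventually monotone.

\begin{theorem}[Explicit tests]\label{thm:explicit}
Assume that $r$ is nondecreasing on $[a,\infty)$ and that \textbf{(A)} or \textbf{(B)} holds. Set
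\[
F(z)=\exp\Big(\int_a^z\frac{p(y)}y\dd y\Big),\qquad\mathcal E=\int_a^\infty\frac{z\,\dd z}{g(z)F(z)},\qquad\mathcal N=\int_a^\infty\frac{F(z)}{z^2}\dd z .
\]
\begin{itemize}
\item[i)] If $\int^\infty z\,\dd z/g(z)<\infty$, then $\infty$ is an entrance when $\lambda=0$ and is regular reflecting when $\lambda>0$.
\item[ii)] If $\int^\infty z\,\dd z/g(z)=\infty$, then $\infty$ is an entrance when $\mathcal E=\infty$, is regular reflecting when $\mathcal E<\infty$ and $\mathcal N<\infty$, and is an exit when $\mathcal N=\infty$. The two integrals cannot both diverge.
\end{itemize}
\end{theorem}

\begin{theorem}[Infinity as natural boundary]\label{thm:natural}
Assume that $r$ is eventually nondecreasing. There exists a branching mechanism for which $\infty$ is natural if and only if
\begin{equation}\label{weak}
\int^\infty\frac1{z^2}\exp\Big(\ell\int^z\frac{y}{g(y)}\dd y\Big)\dd z=\infty\qquad\text{for every }\ell>0 .
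\end{equation}
In particular, such a mechanism exists whenever $g(z)=o(z^2)$.
\end{theorem}

\begin{remark}
Outside \textbf{(A)} and \textbf{(B)}, for instance when $r$ is slowly varying, Theorems \ref{thm:access} and \ref{thm:ext} still apply, but we do not have a closed form for their integrals. The boundary $0$ is not studied here.
\end{remark}

In the examples, formulas for $g$ and $\kappa$ are only required to hold near $\infty$.
\begin{example}[Quadratic and nearly quadratic competition]
Let $g(z)=cz^2/2$. Then $p=2\kappa/c$ decreases to $2\lambda/c$, so $\mathcal N<\infty$ exactly when $2\lambda/c<1$. By \eqref{split}, $\log F(1/x)=-\frac2c\int_x^1\Psi(u)\frac{\dd u}u+O(1)$ as $x\to0$. Hence $\mathcal E$ converges together with $\int_0\frac{\dd x}x\exp(\frac2c\int_x^1\Psi(u)\frac{\dd u}u)$, and we recover the classification of \cite{F19}.

Now let $g(z)=\frac c2z^2(1+\beta/\log z)$, with $2\lambda=c$ and $\int^\infty\log u\,\pi(\dd u)<\infty$. Then $F(z)\asymp z(\log z)^{-\beta}$. The boundary is regular reflecting if $\beta>1$ and is an exit if $\beta\le1$.
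\end{example}

\begin{example}[Superquadratic competition]
Let $g(z)=z^2\log z$ and $\kappa(u)=\beta/\log\log u$ with $\beta>0$. Then $F(z)\asymp(\log\log z)^\beta$. The boundary is an entrance if $\beta\le1$ and is regular reflecting if $\beta>1$.
\end{example}

\begin{example}[Stable-like tails at criticality]\label{ex:stable}
Let $\alpha\in(0,1)$ and let $r$ be eventually nondecreasing. Assume that $z^\alpha\kappa(z)$ and $z^{\alpha-2}g(z)$ have finite total variation near $\infty$ and positive limits. We check in the Appendix that \textbf{(B)} holds with $p$ defined through the Beta function by
\begin{equation}\label{beta}
\mathrm B\big(p(z),1-\alpha\big)=\frac{g(z)}{z^2\kappa(z)} .
\end{equation}
Suppose that the right-hand side equals $\chi(1+\beta/\log z)$. Let $s$ solve $\mathrm B(s,1-\alpha)=\chi$, and put $D=\psi(s+1-\alpha)-\psi(s)$, where $\psi=\Gamma'/\Gamma$. Then $p(z)=s-\beta/(D\log z)+O((\log z)^{-2})$, so $F(z)\asymp z^s(\log z)^{-\beta/D}$. The boundary is an exit for $\chi<1/(1-\alpha)$, an entrance for $\chi>\Gamma(\alpha)\Gamma(1-\alpha)$, and regular reflecting strictly in between. At the two critical values:
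\begin{itemize}
\item[-] if $\chi=1/(1-\alpha)$, it is regular reflecting when $\beta>\psi(2-\alpha)-\psi(1)$, and an exit otherwise;
\item[-] if $\chi=\Gamma(\alpha)\Gamma(1-\alpha)$, it is regular reflecting when $\beta<\psi(\alpha)-\psi(1)$, and an entrance otherwise.
\end{itemize}
Non-critical regimes are treated in \cite{FR} for L\'evy--Khintchine drifts, and explosion for exact powers in \cite{MZ}. The dependence on $\beta$ shows that no criterion based only on asymptotic equivalents of $\kappa$ and $g$ can decide the critical cases.
\end{example}

\section{Minimal process and occupation measure}\label{sec:min}
This section proves Theorem \ref{thm:access}. We start with the equation solved by $U$.

\begin{lemma}\label{lem:volterra}
Let $\nu$ be a signed Radon measure on $[a,\infty)$ with $\int e_1\,\dd|\nu|<\infty$. Then $\mu=\nu U$ is the unique signed Radon measure on $[a,\infty)$ such that $\int\rho e_1\,\dd|\mu|<\infty$ and
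\begin{equation}\label{laplace}
\int e^{-\theta y}\Big(\frac{\Psi(\theta)}\theta+r(y)\Big)\mu(\dd y)=\int e^{-\theta y}\nu(\dd y),\qquad\theta\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $A_t=\int_0^t(\Phi(\theta)+\rho(x+H_s))\dd s$, and let $\tilde\EE$ refer to the Esscher transform of $H$ with density $e^{-\theta H_t+t\Phi(\theta)}$. Since $A_\infty=\infty$,
\begin{equation}\label{Gid}
G\big[(\Phi(\theta)+\rho)e_\theta\big](x)=e_\theta(x)\,\tilde\EE\int_0^\infty e^{-A_t}\dd A_t=e_\theta(x).
\end{equation}
In particular $G(\rho e_1)\le e_1$. Also $Ke_1\le\kappa(0)e_1\le\rho e_1/2$. Hence $(GK)^nG(\rho e_1)\le2^{-n}e_1$, and $\mu=\nu U$ has the required integrability. It satisfies $\mu=(\nu+\mu K)G$. Integrating $(\Phi(\theta)+\rho)e_\theta$ against both sides and using \eqref{Gid} and \eqref{split} gives \eqref{laplace}.

For uniqueness, let $\mu$ solve \eqref{laplace} with $\nu=0$. Fix $n>a$ and put $q=\max_{[a,n]}\rho$. The measure $u_q=\int_0^\infty e^{-qt}\PP(H_t\in\cdot)\dd t$ has mass $1/q$ and Laplace transform $1/(q+\Phi)$. By injectivity of the Laplace transform,
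\[
\mu=u_q*\big((q-\rho)\mu+\kappa*\mu\big).
\]
For $\|\mu\|=\int_{[a,n]}e_1\,\dd|\mu|$, this and \eqref{choicea} give $\|\mu\|\le q^{-1}(q-1-2\kappa(0)+\kappa(0))\|\mu\|$. Thus $\mu$ vanishes on $[a,n]$.
\end{proof}

For $z\in[a,\infty)$ and the minimal process, set $T=\zeta_a\wedge\zeta_\infty$ and
\[
h(z)=\PP_z(\zeta_a<\infty),\qquad\mu_z(\dd y)=\EE_z\int_0^T\zmin_t\one_{\{\zmin_t\in\dd y\}}\dd t,\qquad V_z=\int_z^\infty U(x,\cdot)\dd x .
\]
We write $\mu_z(y)$ and $V_z(y)$ for the masses of $[a,y]$. Note that $V_a=V$, $V-V_{a+1}=M$ and $V_z(z)=0$.

\begin{lemma}[Occupation measure]\label{lem:green}
We have $\mu_z=h(z)V-V_z$, and $h(z)>0$. If $V(\infty)=\infty$, then $h(z)=\lim_{y\to\infty}V_z(y)/V(y)$.
\end{lemma}
\begin{proof}
Let $\theta\ge1$. By \eqref{gen}, \eqref{split} and \eqref{choicea}, $\mathscr Le_\theta(y)\ge\frac12y\rho(y)e_\theta(y)$ for $y\ge a$. Apply Dynkin's formula at $t\wedge\zeta_a\wedge\tau_n$ and let $n\to\infty$:
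\[
\EE_z\big[e_\theta(\zmin_{t\wedge T})\big]-e^{-\theta z}=\EE_z\int_0^{t\wedge T}\mathscr Le_\theta(\zmin_s)\dd s .
\]
It follows that $\int\rho e_\theta\,\dd\mu_z\le2$, and that $e_\theta(\zmin_{t\wedge T})$ is a bounded submartingale. Its limit is $e^{-\theta a}$ if $\zeta_a<\infty$, because there are no negative jumps. It is $0$ if $T=\zeta_\infty<\infty$. It is also $0$ if $T=\infty$, because $\int_0^Te_\theta(\zmin_s)\dd s$ is finite. Letting $t\to\infty$ and dividing by $\theta$, we see that $\mu_z$ solves \eqref{laplace} with $\nu(\dd y)=(h(z)-\one_{\{y>z\}})\dd y$. Lemma \ref{lem:volterra} gives the formula. As $\mu_z\ge0$ and $V_z\ne0$, we get $h(z)>0$.

Let $T_n$ be the first time at which $\int_0^t\zmin_s\dd s$ reaches $n$. The strong Markov property at $T_n$ and the bound $\mu_x\le h(x)V$ give
\[
\mu_z(y)\le n+V(y)\,\EE_z\big[h(\zmin_{T_n});T_n<T\big]=n+V(y)\,\PP_z(T_n<\zeta_a<\infty).
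\]
The last probability tends to $0$ as $n\to\infty$. If $V(\infty)=\infty$, this shows that $\mu_z(y)/V(y)\to0$, which is the last assertion.
\end{proof}

\begin{lemma}\label{lem:irred}
If $\infty$ is accessible, then $\PP_z(\zeta_\infty<\infty)>0$ for all $z>0$, and $\PP_z(\zeta_\infty<\zeta_a)>0$ and $\EE_z[T]<\infty$ for all $z>a$.
\end{lemma}
\begin{proof}
The first two assertions are clear if $\lambda>0$, so let $\lambda=0$. An exploding path tends to $\infty$, and therefore stays above $a$ after some rational time smaller than $\zeta_\infty$. By the Markov property, $\PP_{z_0}(\zeta_\infty<\zeta_a)>0$ for some $z_0$. By comparison the same holds for all larger starting points. By \eqref{moment}, the support of $\pi$ is unbounded. So from any $z>0$ the process has positive probability to leave a given small neighbourhood of $z$ by a jump above $z_0$. This proves the first two assertions.

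Choose $t$ with $\delta:=\PP_a(\zeta_\infty\le t)>0$. By comparison $\PP_z(T\le t)\ge\delta$ for all $z\ge a$, and the Markov property gives $\EE_z[T]\le t/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:access}]
Suppose $V(\infty)<\infty$. Then $\EE_z\int_0^T\zmin_s\dd s\le V(\infty)$. In \eqref{sde} stopped at $T$, the two martingale terms are thus bounded in $L^2$, there are finitely many jumps larger than $1$, and the drift is negative. So the path is bounded on $[0,T)$, and it can explode before $\zeta_a$ only by a jump to $\infty$. By Lemma \ref{lem:irred}, $\infty$ is accessible if and only if $\lambda>0$.

Suppose $V(\infty)=\infty$. By Lemma \ref{lem:green}, $\mu_{a+1}=M-(1-h(a+1))V\ge0$ and $M(y)/V(y)\to1-h(a+1)$. Hence $S$ tends to its supremum $S(\infty)=1/(1-h(a+1))$. When this is finite,
\begin{equation}\label{meanT}
\EE_{a+1}[T]=\int\frac{\mu_{a+1}(\dd y)}y=\int_a^\infty\frac{\mu_{a+1}(y)}{y^2}\dd y=\frac{\mathcal I}{S(\infty)} .
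\end{equation}
So $\mathcal I<\infty$ if and only if $h(a+1)<1$ and $\EE_{a+1}[T]<\infty$. These two conditions imply $\PP_{a+1}(\zeta_\infty<\infty)\ge1-h(a+1)>0$. The converse is Lemma \ref{lem:irred}.
\end{proof}

\section{Infinity as entrance, reflecting or absorbing boundary}\label{sec:ext}
Theorem \ref{thm:ext} follows from Lemmas \ref{lem:feller} to \ref{lem:unique}. We shall use that nondecreasing functions span a dense subspace of $C([0,\infty])$, and that paths without negative jumps form a closed subset of $\mathcal D([0,\infty])$. We shall also use \cite[Theorem 4.2.5]{EK}: strong convergence of Feller semigroups, together with weak convergence of the initial laws, implies weak convergence of the processes.

\begin{lemma}\label{lem:feller}
Each $Z^{(k)}$ extends to a Feller process on $[0,\infty]$ without negative jumps.
\end{lemma}
\begin{proof}
Take two solutions started from $z\le z'$, and stop both when the upper one reaches $[n,\infty)$. Their difference is nonnegative, and by Gronwall's lemma its mean at time $t$ is at most $(z'-z)e^{C_{k,n}t}$. Together with \eqref{moment}, this shows that $P_t^{(k)}f(z):=\EE_z[f(Z_t^{(k)})]$ is continuous on $[0,\infty)$ for $f\in C([0,\infty])$. If $f$ is nondecreasing, so is $P^{(k)}_tf$, which therefore has a limit at $\infty$. By density, $(P_t^{(k)})$ is a Markov semigroup on $C([0,\infty])$.

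As $t\to0$, $P_t^{(k)}f(z)\to f(z)$ for finite $z$. For nondecreasing $f$, the bounds $P_t^{(k)}f(z)\le P_t^{(k)}f(\infty)\le f(\infty)$ give the same at $\infty$. So the semigroup is Feller. The process started from $\infty$ is the weak limit of those started from finite points, and thus has no negative jumps.
\end{proof}

\begin{lemma}[Convergence]\label{lem:conv}
The processes $Z^{(k)}$ converge weakly to a continuous extension $Z$.
\end{lemma}
\begin{proof}
Let $R_q^{(k)}$, $q>0$, be the resolvent of $Z^{(k)}$, and let $f\in C([0,\infty])$ be nondecreasing. Then $R_q^{(k)}f(z)$ is nondecreasing in both $k$ and $z$. Consequently $R_q^{(k)}f(k)$ tends to $s_q:=\sup_{k,z}R_q^{(k)}f(z)\le f(\infty)/q$. For $l\ge k$ and a finite starting point, the processes $Z^{(k)}$, $Z^{(l)}$ and $\zmin$ have the same passage time $\tau_k$ and agree before it. The strong Markov property at $\tau_k$ yields
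\begin{equation}\label{cauchy}
0\le R_q^{(l)}f-R_q^{(k)}f\le s_q-R_q^{(k)}f(k).
\end{equation}
So $R_q^{(k)}f$ converges uniformly. By density this holds for all $f\in C([0,\infty])$, and the limits $R_q$ form a Markov resolvent. Letting $l\to\infty$ in \eqref{cauchy} and using Lemma \ref{lem:feller}, we get for nondecreasing $f$
\[
\limsup_{q\to\infty}\|qR_qf-f\|_\infty\le f(\infty)-f(k),
\]
which is arbitrarily small. By the Hille--Yosida theorem, $(R_q)$ is the resolvent of a Feller semigroup, and by the Trotter--Kato theorem the semigroups converge. Hence $Z^{(k)}$ converges weakly to a Feller process $Z$ without negative jumps.

Let $t_1,\dots,t_j\le t$, let $f_1,\dots,f_j\in C([0,\infty])$, and let $\varphi$ be continuous with compact support in $[0,\infty)$. The functional $\omega\mapsto\varphi(\sup_{s\le t}\omega_s)\prod_if_i(\omega_{t_i})$ is almost surely continuous at $Z$, since a Feller process has no fixed discontinuity. For large $k$ it has the same mean under $Z^{(k)}$ and $\zmin$. So it has the same mean under $Z$ and $\zmin$. Letting $\varphi$ increase to $\one_{[0,\infty)}$ shows that these two processes have the same law up to $\zeta_\infty$. Finally $Z_{\zeta_\infty}=\infty$ on $\{\zeta_\infty<\infty\}$, because $Z$ has no negative jumps.
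\end{proof}

\begin{lemma}[Leaving $\infty$]\label{lem:leave}
Let $X$ be a continuous extension for which $\infty$ is not absorbing. Then
\[
\mathcal J=\EE_\infty\int_0^{\zeta_a}\one_{\{X_t<\infty\}}\dd t<\infty .
\]
\end{lemma}
\begin{proof}
From $\infty$, the process hits some finite level $n\ge a$ with positive probability. Since $h(n)>0$, there is $t$ with $\delta:=\PP_\infty(\zeta_a\le t)>0$. On its way to $a$ the process visits every $z>a$, so $\PP_z(\zeta_a\le t)\ge\delta$ for all $z\in[a,\infty]$. Hence $\EE_z[\zeta_a]\le t/\delta$ for these $z$. In particular $\PP_z(\zeta_\infty<\zeta_a)=1-h(z)$ for finite $z$.

Fix $z\in(a,\infty)$ and let $v=\EE_\infty\int_0^{\zeta_a}\one_{\{X_t\le z\}}\dd t\le t/\delta$. Apply the strong Markov property at $\zeta_z$ and at the next visit to $\infty$. Since $\mu_z=h(z)V$ on $[a,z]$, we find
\[
v=h(z)\int_{[a,z]}\frac{V(\dd y)}y+(1-h(z))v .
\]
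Thus $v=\int_{[a,z]}V(\dd y)/y$, and we let $z\to\infty$.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
If $\mathcal J<\infty$, then $\PP_z(Z_t=\infty)=0$ for all $t>0$ and $z\in[0,\infty]$.
\end{lemma}
\begin{proof}
Let $k,n\ge a+1$. Truncation replaces $\kappa$ by $\kappa\one_{[0,k)}$ and leaves $G$ unchanged, so it decreases the measure $V$. By Lemma \ref{lem:green}, for $z\in[a,\infty)$, the mean time that $Z^{(k)}$ spends above $n$ before $\zeta_a$ is at most $\epsilon_n:=\int_{(n,\infty)}V(\dd y)/y$. Put
\[
v=\sup_{z<\infty}R_1^{(k)}\one_{(n,\infty]}(z),\qquad\beta=\EE_a[e^{-\tau_{a+1}}]<1 .
\]
The number $\beta$ does not depend on $k$, and by monotonicity the supremum may be taken over $z\ge a$. The strong Markov property at $\zeta_a$ and at the next passage above $a+1$ gives $v\le\epsilon_n+\beta v$.

Take $f$ continuous with $\one_{\{\infty\}}\le f\le\one_{(n,\infty]}$. Letting $k\to\infty$, we get $R_1f\le\epsilon_n/(1-\beta)$ on $[0,\infty)$, and on $[0,\infty]$ by continuity. Since $\epsilon_n\to0$, it follows that $\PP_\infty(Z_s=\infty)=0$ for almost every $s$. By the Markov property and stochastic monotonicity, $\PP_z(Z_t=\infty)\le\PP_\infty(Z_s=\infty)$ for all $s\le t$.
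\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
At most one continuous extension spends zero time at $\infty$.
\end{lemma}
\begin{proof}
Let $\tilde R_q$ be the resolvent of such an extension, and $R_q^{\mathrm{min}}$ that of $\zmin$. For bounded $f$ with $f(\infty)=0$,
\begin{equation}\label{resolvent}
\tilde R_qf(z)=R^{\mathrm{min}}_qf(z)+\EE_z[e^{-q\zeta_\infty}]\,\tilde R_qf(\infty).
\end{equation}
If $f$ vanishes outside $[0,n]$, then also $\tilde R_qf(\infty)=\EE_\infty[e^{-q\zeta_n}]\,\tilde R_qf(n)$. Since $\EE_n[e^{-q\zeta_\infty}]<1$, these two identities show that on $[0,n]$ the measure $\tilde R_q(\infty,\cdot)$ is a multiple of $R_q^{\mathrm{min}}(n,\cdot)$. As $n$ is arbitrary, the minimal process determines $\tilde R_q(\infty,\cdot)$ on $[0,\infty)$ up to one constant. That constant is fixed by $\tilde R_q(\infty,[0,\infty))=1/q$. Then \eqref{resolvent} determines $\tilde R_q$.
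\end{proof}

In the quadratic model, a regular boundary is always regular for itself, meaning that the process started from $\infty$ returns there immediately \cite{F19}. Here is the general criterion.

\begin{proposition}\label{prop:itself}
Assume that $\infty$ is regular for $Z$. It is regular for itself if and only if $V(\infty)=\infty$.
\end{proposition}
\begin{proof}
Under $\PP_\infty$, the times $\zeta_z$ are positive and decrease to $0$ as $z\to\infty$. So $h(z)$ decreases to $h(\infty):=\PP_\infty(Z<\infty\text{ on }(0,\zeta_a])$. If $\infty$ is regular for itself, then $h(\infty)=0$. If it is not, then for some $z$ there is positive probability of no return during $(0,\zeta_z]$, and $h(z)>0$ gives $h(\infty)>0$.

By the compensation formula, the probability that $\zmin$ jumps to $\infty$ before $\zeta_a$ is $\lambda\mu_z([a,\infty))$. If $V(\infty)<\infty$, we saw that this is the only way to explode before $\zeta_a$. Then $1-h(z)\le\lambda h(z)V(\infty)$, so $h(\infty)>0$. If $V(\infty)=\infty$ and $\lambda>0$, then $\lambda h(z)V(z)\le1$ gives $h(\infty)=0$. If $\lambda=0$, then for the minimal process
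\[
h(\infty)\,\PP_{a+1}(\zeta_\infty<\zeta_a)\le\PP_{a+1}(\tau_n<\zeta_a<\infty)\underset{n\to\infty}\longrightarrow0,
\]
and Lemma \ref{lem:irred} gives $h(\infty)=0$.
\end{proof}

\section{Explicit tests}\label{sec:explicit}
Throughout this section $r$ is nondecreasing on $[a,\infty)$. We estimate $W$ from above and below, and then prove Theorem \ref{thm:explicit}.

\subsection{Removing the small jumps}
For $b\ge0$ and $y\ge a$, let $w_b(\cdot,y)$ be the solution, given by its Neumann series, of
\begin{equation}\label{wb}
(\rho+b)w=\one_{[a,y]}+Kw .
\end{equation}
The series converges because $Ke_1\le\rho e_1/2$. Its sum is bounded and nonincreasing, and it vanishes beyond $y$.

\begin{lemma}\label{lem:small}
With $b=2m+\kappa(0)$, we have $w_b(x+1,y)\le W(x,y)\le w_0(x,y)$. Moreover $V(\infty)<\infty$ if and only if $\int^\infty\dd z/r(z)<\infty$.
\end{lemma}
\begin{proof}
Let $f\ge0$ be nonincreasing. Then $Gf\le f/\rho$, and $Kf$ and $f/\rho$ are nonincreasing. Applying this to each term of the series $U\one_{[a,y]}$ gives the upper bound.

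Next, $\PP(H_t\le1)\ge1-mt$. With $q=\rho(x+1)\ge2m$, we obtain
\[
Gf(x)\ge f(x+1)\int_0^\infty e^{-qt}(1-mt)\dd t=f(x+1)\frac{q-m}{q^2}\ge\frac{f(x+1)}{q+2m}.
\]
Thus $Gf\ge\Theta Df$, where $\Theta f(x)=f(x+1)$ and $Df=f/(\rho+2m)$. By induction on the terms of the series, $W(\cdot,y)\ge\Theta\tilde w$, where $\tilde w=\sum_n(DK\Theta)^nD\one_{[a,y]}$. This function is finite and nonincreasing, and it solves $(\rho+2m)\tilde w=\one_{[a,y]}+K\Theta\tilde w$. Since
\[
K\Theta\tilde w(x)=\int_1^\infty\kappa(u-1)\tilde w(x+u)\dd u\ge K\tilde w(x)-\kappa(0)\tilde w(x),
\]
we have $(\rho+b)\tilde w\ge\one_{[a,y]}+K\tilde w$. Iterating gives $\tilde w\ge w_b(\cdot,y)$.

For the last assertion, $w_b\ge1/(\rho+b)$ on $[a,y]$ gives $V(y)\ge\int_{a+1}^y\dd x/(\rho(x)+b)$. Conversely, $\rho(x)w_0(x,y)\le1+\kappa(0)\int_x^yw_0(z,y)\dd z$. By Gronwall's lemma, $V(y)\le Ie^{\kappa(0)I}$ with $I=\int_a^\infty\dd x/\rho(x)$.
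\end{proof}

\subsection{A two-sided estimate}
Set $L(z)=\int_0^z\kappa(u)\dd u$. The next lemma shows that a single approximate solution of the adjoint equation determines the whole kernel up to constants.

\begin{lemma}\label{lem:key}
Let $F$ be nondecreasing and locally absolutely continuous on $[0,\infty)$, with $F(0)=0<F(a)$. Put
\[
\Delta(z)=r(z)F'(z)-\int_0^z\kappa(z-v)F'(v)\dd v .
\]
Assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{hyp}
L(\delta z)\le\frac{\rho(z)}2\ \text{ for all }z\ge a,\qquad\text{and}\qquad\int_a^\infty\frac{|\Delta(z)|+F'(z)}{r(z)F(z)}\dd z<\infty .
\end{equation}
Then, for each $b\ge0$, uniformly in $a\le x\le y$,
\[
w_b(x,y)\asymp\frac{F(y)}{r(x)F(x)} .
\]
\end{lemma}
\begin{proof}
Fix $y$; no constant below depends on it. Write $w=w_b(\cdot,y)$ and $A=1+Kw$. The function $A$ is nonincreasing. It equals $(\rho+b)w$ on $[a,y]$ and $1$ beyond $y$. The part of $Kw(x)$ coming from $u\le\delta x$ is at most $L(\delta x)w(x)\le A(x)/2$. Therefore
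\begin{equation}\label{absorb}
A(x)\le2\Big(1+\int_{\delta x}^\infty\kappa(u)w(x+u)\dd u\Big),\qquad x\ge a .
\end{equation}
Since $\kappa(u)\le\kappa(u-\delta x)$, this gives $A(x)\le2A((1+\delta)x)$, and by iteration $A(x)\le CA(x/\delta)$. Now apply \eqref{absorb} at $x/\delta$ and use $w(x/\delta+u)\le w(u)$:
\begin{equation}\label{Abound}
A(x)\le C\Big(1+\int_x^y\kappa(u)w(u)\dd u\Big),\qquad a\le x\le y .
\end{equation}

Multiply \eqref{wb} by $F'$ and integrate over $[x,y]$. With $\Delta_b=\Delta+(\gamma+b)F'$, Fubini's theorem gives
\begin{equation}\label{wronskian}
F(y)=F(x)+\int_x^yw(z)\int_0^x\kappa(z-v)F'(v)\dd v\,\dd z+\int_x^yw(z)\Delta_b(z)\dd z .
\end{equation}
The inner integral lies between $F(x)\kappa(z)$ and $F(x)\kappa(z-x)$. Set
\[
\phi(x)=\frac{A(x)F(x)}{F(y)},\qquad\omega=\frac{|\Delta_b|}{(\rho+b)F},\qquad Q(x)=\int_x^y\phi(z)\omega(z)\dd z .
\]
The last term of \eqref{wronskian} is at most $F(y)Q(x)$ in absolute value. The upper bound on the inner integral gives the first inequality below. The lower bound and \eqref{Abound} give the second:
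\[
1-Q(x)\le\phi(x)\le C\big(1+Q(x)\big).
\]
By \eqref{hyp}, $\omega$ is integrable on $[a,\infty)$, so Gronwall's lemma yields $\phi\le C$. Hence there is $x_0$, independent of $y$, such that $Q\le1/2$ and $\phi\ge1/2$ on $[x_0,y]$. For $x\le x_0\le y$, monotonicity of $A$ gives $\phi(x)\ge\phi(x_0)F(a)/F(x_0)$. For $y\le x_0$, the bound $A\ge1$ gives $\phi\ge F(a)/F(x_0)$. So $\phi\asymp1$, which is the claim since $\rho+b\asymp r$.
\end{proof}

The following lemma is proved in the Appendix.
\begin{lemma}\label{lem:defect}
Under \textbf{(A)} or \textbf{(B)}, the function $F$ of Theorem \ref{thm:explicit} has an extension to $[0,\infty)$ that satisfies the assumptions of Lemma \ref{lem:key}. Under \textbf{(B)} with $p(\infty)>0$, we also have $L\asymp r$ near $\infty$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:explicit}}
By the last three lemmas, for $z\ge a$ and $y\ge z+2$,
\begin{equation}\label{MV}
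M(y)\asymp F(y),\qquad cF(y)\int_{z+1}^y\frac{\dd x}{r(x)F(x)}\le V_z(y)\le CF(y)\int_z^y\frac{\dd x}{r(x)F(x)} .
\end{equation}
Under both conditions $\int^\infty\dd z/g(z)<\infty$. We are always in one of the following situations.
\begin{itemize}
\item[1)] $\limsup p<1$. Then $\int_x^\infty F(y)y^{-2}\dd y\le CF(x)/x$, so $\mathcal N<\infty$. This covers \textbf{(A)} with $\lambda=0$, where $p\to0$.
\item[2)] \textbf{(A)} holds and $\lambda>0$. Then $rF'=\kappa F\ge\lambda F$, so $\mathcal E\le\lambda^{-1}\int_a^\infty F'/F^2<\infty$.
\item[3)] \textbf{(B)} holds and $p(\infty)\ge1$. Then $r(z)F(z)\ge cz^{1+\varepsilon/2}$, so $\mathcal E<\infty$.
\end{itemize}
In particular $\mathcal E$ and $\mathcal N$ cannot both diverge.

By \eqref{MV}, $\mathcal J=\int_a^\infty V(y)y^{-2}\dd y$ is finite if and only if
\[
\int_a^\infty\frac{\dd x}{r(x)F(x)}\int_x^\infty\frac{F(y)}{y^2}\dd y<\infty .
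\]
This requires $\mathcal N<\infty$. The double integral is at most $C\int_a^\infty\dd x/g(x)$ in situation 1), and at most $\mathcal E\mathcal N$ in situations 2) and 3). Hence $\mathcal J<\infty$ if and only if $\mathcal N<\infty$.

If $\int^\infty\dd z/r(z)<\infty$, then $V$ is bounded by Lemma \ref{lem:small}. So $\mathcal J<\infty$, and part i) follows from Theorems \ref{thm:access} and \ref{thm:ext}.

Assume now that $\int^\infty\dd z/r(z)=\infty$, so that $V(\infty)=\infty$. It remains to show that $\infty$ is accessible if and only if $\mathcal E<\infty$. By \eqref{MV}, $S(\infty)<\infty$ if and only if $\mathcal E<\infty$, so the condition is necessary. Suppose that it holds. In situation 1), $\mathcal I\le S(\infty)\int_a^\infty M(y)y^{-2}\dd y<\infty$. In situation 2), $\infty$ is accessible because $\lambda>0$.

In situation 3) we bound $\mu_{a+1}$ by counting large jumps. Let $\mathcal E(z)=\int_z^\infty\dd x/(r(x)F(x))$. Lemma \ref{lem:green} and \eqref{MV} give $c\,\mathcal E(z+1)\le h(z)\le C\mathcal E(z)$. For large $x$ and all $\Lambda\ge1$,
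\[
r(\Lambda x)F(\Lambda x)\ge c_0\Lambda^{1+\varepsilon/2}r(x)F(x),\qquad\text{hence}\qquad\mathcal E(\Lambda x)\le c_0^{-1}\Lambda^{-\varepsilon/2}\mathcal E(x).
\]
We can thus fix $\Lambda>1$ such that $h(\Lambda y)\le h(y)/2$ for all large $y$. As there are no negative jumps, the minimal process satisfies $\PP_z(\zeta_y<\infty)=h(z)/h(y)\le1/2$ for $z\ge\Lambda y$. By the strong Markov property, the number of its jumps that start below $y$ and have size larger than $\Lambda y$ has mean at most $2$. The compensation formula then gives
\[
\kappa(\Lambda y)\,\mu_{a+1}\big([a,y)\big)\le2 .
\]
Since $L\asymp r$, the growth condition in \textbf{(B)} provides $\Lambda'$ with $L(\Lambda'z)\ge2L(z)$ for large $z$. Then $\Lambda'z\kappa(z)\ge L(\Lambda'z)-L(z)\ge L(z)\ge cz^\varepsilon$. Therefore $\mu_{a+1}([a,y))\le Cy^{1-\varepsilon}$ for large $y$, and $\mathcal I<\infty$ by \eqref{meanT}. \qed

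\section{Infinity as a natural boundary}\label{sec:natural}
We prove Theorem \ref{thm:natural}. Suppose first that the integral in \eqref{weak} converges for some $\ell>0$. If $\lambda>0$, then $\infty$ is accessible, hence not natural. If $\lambda=0$, choose $u_0$ with $\kappa(u_0)\le\ell/2$. Take $a$ so large that $r$ is nondecreasing and $\rho-\kappa(0)u_0\ge r/2$ on $[a,\infty)$. Splitting $Kw_0$ at $u_0$ in \eqref{wb} gives
\[
r(x)w_0(x,y)\le2+\ell\int_x^yw_0(z,y)\dd z .
\]
By Gronwall's lemma and Lemma \ref{lem:small}, $2+\ell V(y)\le2\exp(\ell\int_a^y\dd x/r(x))$. So $\mathcal J<\infty$, and $\infty$ is not natural.

Suppose now that \eqref{weak} holds. We take $\sigma=\gamma=\lambda=0$ and $\pi=\sum_{n\ge1}\ell_n\delta_{u_n}$, with $1<u_1<u_2<\cdots$, $\ell_1=1/2$ and $0<\ell_{n+1}\le\ell_n/2$. Then $\kappa(0)\le1$ and $m=0$, so $a$ can be fixed in advance, and $W=w_0$. For $a\le x\le y\le u_n$, equation \eqref{wb} gives $r(x)W(x,y)\ge1+\ell_n\int_x^yW(z,y)\dd z$. Hence
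\[
1+\ell_nV(y)\ge\exp\Big(\ell_n\int_a^y\frac{\dd x}{r(x)}\Big),\qquad a\le y\le u_n .
\]
The parameters are chosen inductively. Given $\ell_n$, this bound and \eqref{weak} allow us to choose $u_n$ so large that $\mathcal J\ge n$, whatever the later choices. Let $X^n$ be the process with L\'evy measure $\sum_{j\le n}\ell_j\delta_{u_j}$ and competition $g$, started from $1$. Its jumps are bounded, so it does not explode and $C_n=\EE\int_0^nX_s^n\dd s$ is finite. Choose $\ell_{n+1}\le\min(\ell_n/2,1/(2nC_n))$.

For the resulting measure $\pi$ we have $\mathcal J=\infty$. When driven by the same noise, $\zmin$ and $X^n$ agree until the first jump of size $u_j$ with $j>n$. The probability that this jump occurs by time $n$ is at most $C_n\sum_{j>n}\ell_j\le1/n$. Thus $\PP_1(\zeta_\infty\le n)\le1/n$ for every $n$, and so $\PP_1(\zeta_\infty<\infty)=0$. By Lemma \ref{lem:irred}, $\infty$ is inaccessible. It is therefore natural. \qed

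\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:defect}]
In both cases $F'/(rF)=p/g$ is integrable on $[a,\infty)$. We must check the first condition of \eqref{hyp} and the integrability of $|\Delta|/(rF)$.

\textit{Case} \textbf{(A)}. Here $r(z)\ge cz$ and $L(\delta z)\le\kappa(0)\delta z$, so the first condition holds for small $\delta$. Put $F(v)=v/a$ on $[0,a]$. For $z>a$ we have $r(z)F'(z)=\kappa(z)F(z)$, and $F'(v)\le CF(z)/v$ for $0<v\le z$. Hence
\[
|\Delta(z)|=\int_0^z\big(\kappa(z-v)-\kappa(z)\big)F'(v)\dd v\le CF(z)\int_0^1\big(\kappa((1-t)z)-\kappa(z)\big)\frac{\dd t}t .
\]
A change of variables shows that $\int_a^\infty(\kappa((1-t)z)-\kappa(z))\frac{\dd z}z\le\kappa(0)\log\frac1{1-t}$. Therefore
\[
\int_a^\infty\frac{|\Delta(z)|}{r(z)F(z)}\dd z\le C\int_0^1\log\Big(\frac1{1-t}\Big)\frac{\dd t}t<\infty .
\]

\textit{Case} \textbf{(B)}. Since $\kappa$ is nonincreasing, Chebyshev's integral inequality gives, for $s>0$,
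\[
\frac{L(z)}{s\vee1}\le\int_0^z\Big(1-\frac uz\Big)^{s-1}\kappa(u)\dd u\le\frac{L(z)}{s\wedge1} .
\]
For large $z$, each of the intervals $[z/2,z]$ and $[z,2z]$ contains a point where $|\eta|\le1/2$. Also $r$ and $L$ are nondecreasing, and $L(2z)\le2L(z)$. Using \eqref{exponent} at the first point gives $L\le Cr$. If $p(\infty)>0$, using it at the second gives $r\le CL$ near $\infty$. For $z\ge a/\delta$ we now have $L(\delta z)\le Cr(\delta z)\le C\delta^\varepsilon\rho(z)$. So for some $\delta$ the first condition of \eqref{hyp} holds outside a bounded interval. Decreasing $\delta$ makes it hold on all of $[a,\infty)$.

Extend $p$ by the constant $p(a)$ on $(0,a)$, and define $F$ there by the same formula, so that $F(0)=0$. For $z>a$, compare $F$ with the power function $F_z(v)=F(z)(v/z)^{p(z)}$. By \eqref{exponent},
\[
\int_0^z\kappa(z-v)F_z'(v)\dd v=(1+\eta(z))r(z)F'(z)\qquad\text{for almost every }z .
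\]
The function $\varphi=F-F_z$ vanishes at $0$ and at $z$. Fubini's theorem thus gives $\int_0^z\kappa(z-v)\varphi'(v)\dd v=-\int_{(1,z)}\varphi(z-u)\pi(\dd u)$. Writing $|\dd p|$ for the total variation measure of $p$, we have for $0<v<z$
\[
\frac{|\varphi(v)|}{F(z)}\le\int_v^z|p(s)-p(z)|\frac{\dd s}s\le\int_{(v,z]}\log\frac tv\,|\dd p|(t).
\]
Consequently
\[
\frac{|\Delta(z)|}{r(z)F(z)}\le\frac{p(z)|\eta(z)|}z+\frac1{r(z)}\int_{(1,z)}\pi(\dd u)\int_{(z-u,z]}\log\frac t{z-u}\,|\dd p|(t).
\]
The first term is integrable by assumption. To integrate the second in $z$, substitute $v=z-u$ and use $r(z)\ge r(t)$. The result is at most
\[
\int_{(a,\infty)}\frac{|\dd p|(t)}{r(t)}\int_0^t\log\Big(\frac tv\Big)\kappa(t-v)\dd v\le\int_{(a,\infty)}\frac{L(t)}{r(t)}|\dd p|(t)<\infty .
\]
The first inequality is again Chebyshev's: on $(0,t)$, the function $\log(t/v)$ is decreasing with mean $1$, and $\kappa(t-v)$ is nondecreasing.
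\end{proof}

\begin{proof}[Verification of Example \ref{ex:stable}]
Put $\ell_1(z)=z^\alpha\kappa(z)$, which has finite total variation on $(0,\infty)$, and $\ell_2(z)=z^{\alpha-2}g(z)$. Since $r(z)\asymp z^{1-\alpha}$, the growth condition in \textbf{(B)} holds. By \eqref{beta}, $p$ is a smooth function of $\ell_2/\ell_1$, and this ratio stays in a compact subset of $(0,\infty)$ on $[a,\infty)$. So $p$ is right-continuous, has finite total variation, and is bounded below by some $p_0>0$. In \eqref{exponent},
\[
\eta(z)=\frac1{\ell_2(z)}\int_0^1(1-t)^{p(z)-1}t^{-\alpha}\big(\ell_1(tz)-\ell_1(z)\big)\dd t .
\]
Since $\int_0^\infty|\ell_1(tz)-\ell_1(z)|\frac{\dd z}z\le C\log\frac1t$, we conclude that
\[
\int_a^\infty|\eta(z)|\frac{\dd z}z\le C\int_0^1(1-t)^{p_0-1}t^{-\alpha}\log\frac1t\,\dd t<\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{CPRY19}
\bibitem[BP15]{BP} M. Ba and E. Pardoux, \emph{Branching processes with interaction and a generalized Ray--Knight theorem}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015).
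\bibitem[BRT82]{BRT} P. J. Brockwell, S. I. Resnick and R. L. Tweedie, \emph{Storage processes with general release rule and additive inputs}, Adv. Appl. Probab. \textbf{14} (1982).
\bibitem[CPRY19]{CPRY} I. Czarna, J.-L. P\'erez, T. Rolski and K. Yamazaki, \emph{Fluctuation theory for level-dependent L\'evy risk processes}, Stochastic Process. Appl. \textbf{129} (2019).
\bibitem[DL12]{DL} D. A. Dawson and Z. Li, \emph{Stochastic equations, flows and measure-valued processes}, Ann. Probab. \textbf{40} (2012).
\bibitem[EK86]{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
\bibitem[Fit06]{Fitz} P. J. Fitzsimmons, \emph{On the existence of recurrent extensions of self-similar Markov processes}, Electron. Commun. Probab. \textbf{11} (2006).
\bibitem[Fou19]{F19} C. Foucart, \emph{Continuous-state branching processes with competition: duality and reflection at infinity}, Electron. J. Probab. \textbf{24} (2019), arXiv:1711.06827.
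\bibitem[Fou21]{F21} C. Foucart, \emph{Local explosions and extinction in continuous-state branching processes with logistic competition}, arXiv:2111.06147.
\bibitem[FLZ20]{FLZ} C. Foucart, P.-S. Li and X. Zhou, \emph{On the entrance at infinity of Feller processes with no negative jumps}, arXiv:2001.02195.
\bibitem[FR26]{FR} C. Foucart and F. Rebotier, \emph{Continuous-state branching processes with L\'evy--Khintchine drift-interaction: Laplace duality and Fellerian extensions}, arXiv:2605.06488.
\bibitem[HR78]{HR} J. M. Harrison and S. I. Resnick, \emph{The recurrence classification of risk and storage processes}, Math. Oper. Res. \textbf{3} (1978).
\bibitem[Lam05]{Lambert} A. Lambert, \emph{The branching process with logistic growth}, Ann. Appl. Probab. \textbf{15} (2005).
\bibitem[Lam67]{Lamperti} J. Lamperti, \emph{Continuous state branching processes}, Bull. Amer. Math. Soc. \textbf{73} (1967).
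\bibitem[LYZ19]{LYZ} P.-S. Li, X. Yang and X. Zhou, \emph{A general continuous-state nonlinear branching process}, Ann. Appl. Probab. \textbf{29} (2019).
\bibitem[MZ22]{MZ} R. Ma and X. Zhou, \emph{Explosion of continuous-state branching processes with competition in L\'evy environment}, arXiv:2205.07415.
\bibitem[NY23]{NY} K. Noba and K. Yamato, \emph{Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions}, arXiv:2308.09935.
\bibitem[PP18]{PP} S. Palau and J. C. Pardo, \emph{Branching processes in a L\'evy random environment}, Acta Appl. Math. \textbf{153} (2018).
\bibitem[Reb25]{Reb} F. Rebotier, \emph{On the coming down from infinity of continuous-state branching processes with drift-interaction}, arXiv:2510.05958.
\bibitem[Riv07]{Riv} V. Rivero, \emph{Recurrent extensions of self-similar Markov processes and Cram\'er's condition II}, Bernoulli \textbf{13} (2007).
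\bibitem[Yam24]{Ya} K. Yamato, \emph{Entrance boundary for standard processes with no negative jumps and its application to exponential convergence to the Yaglom limit}, arXiv:2410.15447.
\bibitem[Yam05]{Yz} M. Yamazato, \emph{Recurrence-transience criteria for storage processes and their applications}, Tokyo J. Math. \textbf{28} (2005).
\end{thebibliography}
\end{document}
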